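\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}

\title[Best constant in the boundary regularity of harmonic maps]{The best constant in the boundary regularity of harmonic maps from $RCD(K,N)$-spaces to $CAT(0)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lap}{\mathbf{\Delta}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{abstract}
We show that a harmonic map from a domain with exterior spheres in an $RCD(K,N)$ space into a $CAT(0)$ space, with $L$-Lipschitz boundary data, has modulus of continuity $(c_N+o(1))Lr\log(1/r)$, where $c_N=2\Gamma(\frac N2)/(\sqrt\pi\,\Gamma(\frac{N-1}2))$. The gradient obeys the matching bound, and $c_N$ is best possible for every real $N\gs2$. These estimates are special cases of a theorem for domains with a one-sided $C^1$ condition.
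\end{abstract}

\maketitle

\section{Introduction}

Harmonic maps into non-positively curved metric spaces were introduced by Gromov--Schoen \cite{GS92}, Korevaar--Schoen \cite{KS93} and Jost \cite{Jost94}. Gigli--Tyulenev \cite{GT21} solved the Dirichlet problem on $RCD(K,N)$ spaces, and Mondino--Semola \cite{MS} and Gigli \cite{Gig23} proved that the solutions are locally Lipschitz. This paper is about their behavior at the boundary.

Throughout, $(X,d,\meas)$ is an $RCD(K,N)$ space with $K\ls0$ and $N\in[2,\infty)$; one may always decrease $K$ and increase $N$. Let $\Omega\subset X$ be a bounded domain with $\meas(X\setminus\Omega)>0$, and let $(Y,d_Y)$ be a $CAT(0)$ space. The \emph{harmonic map with boundary data} $w\in W^{1,2}(\Omega,Y)$ is the minimizer $u$ of the Korevaar--Schoen energy under the constraint $d_Y(u,w)\in W^{1,2}_0(\Omega)$. We write
$$\delta(x):=d(x,\partial\Omega),\qquad \Lip u(x):=\limsup_{y\to x}\frac{d_Y(u(x),u(y))}{d(x,y)}.$$

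Serbinowski \cite{Ser94} proved that $u\in C^{1-\epsilon}(\overline\Omega,Y)$ when $w$ is Lipschitz and $\Omega$ is a $C^1$ domain in a smooth manifold. For singular domains the following is known. Here the \emph{uniform exterior sphere condition} means that each $x_0\in\partial\Omega$ lies at distance $R_0$ from a point $y_0$ with $B_{R_0}(y_0)\cap\Omega=\emptyset$, for a fixed $R_0>0$.

\begin{theorem}[Zhang--Zhu {\cite[Theorem 1.5 and Corollary 4.7]{ZZ24}}]\label{thm-ZZ}
Let $u$ be the harmonic map with boundary data $w$.

(A) Suppose that $\meas(B_r(x_0)\setminus\Omega)\gs\lambda\meas(B_r(x_0))$ for some $\lambda>0$, all $x_0\in\partial\Omega$ and all $r<R_0$. If $w$ is H\"older continuous on $\overline\Omega$, then so is $u$, and $u=w$ on $\partial\Omega$.

(B) Under the uniform exterior sphere condition, $w\in Lip(\overline\Omega,Y)$ implies $u\in C^{1-\epsilon}(\overline\Omega,Y)$ for all $\epsilon\in(0,1)$.
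\end{theorem}

In \cite{ZZ25}, Zhang and Zhu strengthened the conclusion of (B) to
\begin{equation}\label{eq-ZZ}
\Lip u\ls CL\log\big(2e\diam(\Omega)/\delta\big)
\end{equation}
for $L$-Lipschitz data. They assume in addition that $\Omega$ has finite perimeter and that $Per_\Omega(B_r(x_0))\ls C'\meas(B_r(x_0))/r$ for $x_0\in\partial\Omega$. Their constant $C$ is not explicit and depends on the perimeter and on other data of $\Omega$. For the heat flow, see \cite{LZZ26}. The logarithm is already present for harmonic functions on smooth Euclidean domains, as was known to Hardy and Littlewood (see \cite{HS99,ZZ25}).

We ask how large the coefficient of the logarithm can be, and how rough the boundary may be before this coefficient changes. In a half-space of $\mathbb R^N$, the Poisson formula gives the coefficient
$$c_N:=\Big(\int_0^{\pi/2}\sin^{N-2}t\,dt\Big)^{-1}=\frac{2\,\Gamma(N/2)}{\sqrt\pi\,\Gamma((N-1)/2)}.$$
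Thus $c_2=2/\pi$ and $c_3=1$. Our first result says that this is the worst case among all sources, domains and targets.

\begin{theorem}\label{thm-sphere}
Let $\Omega$ satisfy the uniform exterior sphere condition, and let $u$ be the harmonic map with $L$-Lipschitz data $w:\overline\Omega\to Y$. For each $\epsilon>0$ there is $r_*=r_*(\epsilon,K,N,R_0,\diam\Omega)>0$ such that
\begin{align*}
d_Y\big(u(x),u(y)\big)&\ls(c_N+\epsilon)\,L\,d(x,y)\log\frac1{d(x,y)}&&\text{if }x,y\in\overline\Omega,\ 0<d(x,y)<r_*,\\
\Lip u(x)&\ls(c_N+\epsilon)\,L\log\frac1{\delta(x)}&&\text{if }x\in\Omega,\ \delta(x)<r_*.
\end{align*}
For every real $N\gs2$, both estimates can fail when $\epsilon=0$.
\end{theorem}

For the second question we allow $\Omega$ to enter the exterior ball.

\begin{defn}\label{def-omega}
Let $R_0\in(0,1]$, and let $\omega:[0,1]\to[0,\infty)$ be non-decreasing with $\omega(0^+)=0$. We say that $\Omega$ satisfies the \emph{exterior $\omega$-condition at} $x_0\in\partial\Omega$ if there is $y_0\in X$ with $d(x_0,y_0)=R_0$ and
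\begin{equation}\label{eq-omega}
d(x,y_0)\gs R_0-d(x,x_0)\,\omega\big(d(x,x_0)\big)\qquad\forall x\in\overline\Omega\cap B_{R_0}(x_0).
\end{equation}
The condition is \emph{uniform} if it holds at all $x_0\in\partial\Omega$ with the same $\omega$ and $R_0$.
\end{defn}

Exterior spheres give $\omega=0$. A bounded $C^1$ domain in a complete Riemannian manifold satisfies the uniform condition for some $\omega$: take $y_0$ on the outer normal geodesic. For $\gamma>0$ and $r\in(0,1]$ put
$$\A_\gamma(r):=\gamma\int_r^1\exp\Big(\gamma\int_r^s\frac{\omega(t)}t\,dt\Big)\frac{ds}s,$$
and let $\A_\gamma(r):=0$ for $r>1$. If $\omega=0$, then $\A_\gamma(r)=\gamma\log(1/r)$ on $(0,1]$. So the estimates of Theorem \ref{thm-sphere} are contained in our main result.

\begin{theorem}\label{thm-main}
Let $\Omega$ satisfy the uniform exterior $\omega$-condition, and let $u$ be the harmonic map with $L$-Lipschitz data $w:\overline\Omega\to Y$. For each $\gamma>c_N$ there is $r_*=r_*(\gamma,K,N,\omega,R_0,\diam\Omega)>0$ such that

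(A) $d_Y(u(x),u(y))\ls L\,r\A_\gamma(r)$ for all $x,y\in\overline\Omega$ with $r:=d(x,y)\in(0,r_*)$;

(B) $\Lip u(x)\ls L\,\A_\gamma(\delta(x))$ for all $x\in\Omega$ with $\delta(x)<r_*$.
\end{theorem}

\begin{corollary}\label{cor-main}
In Theorem \ref{thm-main} we always have $u\in C^{1-\epsilon}(\overline\Omega,Y)$ for all $\epsilon\in(0,1)$. If
$$q:=\limsup_{r\to0}\omega(r)\log(1/r)<1/c_N,$$
then both estimates of Theorem \ref{thm-sphere} hold with $c_N/(1-c_Nq)$ in place of $c_N$, and with $r_*$ depending also on $\omega$.
\end{corollary}

\begin{remark}
(1) Nothing is assumed about the perimeter of $\Omega$, and $X$ may be collapsed. The case $q=0$ includes all Dini moduli and some non-Dini ones.

(2) Example \ref{exam-q} shows that $q=0$ cannot be relaxed to any positive bound on $q$ if one wants to keep the constant $c_N$. It also shows that $c_N/(1-c_Nq)$ is optimal for the estimate at a point $x_0$ when \eqref{eq-omega} is imposed at that point only.

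(3) If no tangent cone of $X$ at $x_0\in\partial\Omega$ contains a line, the logarithm disappears there: $d_Y(u(x),u(x_0))=O(d(x,x_0))$. See Corollary \ref{cor-noline}.

(4) We do not know whether the $\epsilon$-term in Theorem \ref{thm-sphere} can be replaced by a bounded one, that is, whether $\Lip u\ls c_NL\log(C/\delta)$.

(5) Factors of the form $\exp(C\int\omega(t)\,dt/t)$ are familiar for Euclidean domains; see Warschawski \cite{War42}, Kozlov--Maz'ya \cite{KM05} and Torres-Latorre \cite{TL24}.
\end{remark}

The following example proves the last assertion of Theorem \ref{thm-sphere} and suggests our barrier. For real $n\gs2$ let $\Psi_n(s):=\int_1^s\tau^{1-n}d\tau$. By Fubini's theorem and the substitution $\tau=1/\sin t$,
\begin{equation}\label{eq-identity}
c_n\int_0^\infty\Psi_n\Big(\sqrt{1+\rho^2/a^2}\Big)\,da=c_n\rho\int_1^\infty\frac{\tau^{1-n}}{\sqrt{\tau^2-1}}\,d\tau=\rho\qquad\forall\rho\gs0.
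\end{equation}

\begin{exam}\label{exam-half}
The half-plane $X_N:=\{(t,z):z\gs0\}$, with the Euclidean distance and the measure $z^{N-2}dt\,dz$, is an $RCD(0,N)$ space. For integer $N$ it is the quotient of $\mathbb R^N$ by the rotations about the $t$-axis. Let $\rho$ and $\rho_a$ be the distances from $(0,0)$ and $(-a,0)$. The function
$$F:=c_N\int_0^1\Psi_N(\rho_a/a)\,da$$
is harmonic on $\{t>-\rho/2\}$. Substituting $a=\rho s$, we find there
\begin{equation}\label{eq-F}
F=c_N\,t\log(1/\rho)+\rho\,g(t/\rho)+O(\rho^2)\qquad(\rho\to0),
\end{equation}
where
$$g(\xi):=c_N\int_0^\infty\Big[\Psi_N\Big(\sqrt{1+2\xi/s+1/s^2}\Big)-\frac\xi s\,\mathbf 1_{\{s>1\}}\Big]ds.$$
The function $g$ is continuous on $[-\frac12,1]$, and $g(0)=1$ by \eqref{eq-identity}.

Let $u$ be the harmonic function on $\Omega=\{t>0,\ \rho<1\}$ with the $1$-Lipschitz data $\rho$. By \eqref{eq-identity}, $F\ls\rho$ on $\{t=0\}$. On the arc $\{\rho=1,\ t\gs0\}$ we have $\rho_a^2=1+2at+a^2$, so $dF/dt\ls c_N$ along it. Hence $F-c_Nt\ls u$ on $\partial\Omega$, and therefore in $\Omega$. The dilated function $u_\lambda:=\lambda u(\cdot/\lambda)$ on $\lambda\Omega$ still has data $\rho$, and for small $t$
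$$u_\lambda(t,0)-u_\lambda(0,0)\gs t\big(c_N\log(1/t)+c_N\log\lambda-C\big).$$
For large $\lambda$ this violates the first estimate of Theorem \ref{thm-sphere} with $\epsilon=0$. By integration along the axis, it violates the second one too.
\end{exam}

As in \cite{ZZ24}, we study the subharmonic function $d_Y(u,w(x_0))$. The function $F$ makes sense on any $RCD$ space, with poles on a geodesic from $x_0$ to $y_0$, and Laplacian comparison has the right sign for it. The difficulty is that $F$ need not dominate the boundary data. That requires the Pythagorean theorem, and no triangle comparison is available. We show that at each scale either the slope of the solution does not increase, or the space almost contains a line. In the second case the splitting theorem supplies the Pythagorean relation. A separate argument gives the gradient bound, since the usual interior estimate would lose the constant.

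Section 2 collects tools on $RCD$ spaces, and Section 3 the facts we need about harmonic maps. Theorem \ref{thm-main} is proved in Section 4.

\section{Preliminaries}

The space $X$ is proper and geodesic, and $(X,d/r,\meas)$ is $RCD(Kr^2,N)$. We denote by $\Lap$ the measure-valued Laplacian of \cite{Gig15}. It is linear and obeys the chain rule, and inequalities for it are meant in the sense of distributions. We call $f\in W^{1,2}_{\rm loc}$ \emph{subharmonic} if $\Lap f\gs0$. If $U$ is bounded and open with $\meas(X\setminus U)>0$, and $f\in C(\overline U)$ is subharmonic in $U$, then $f\ls\max_{\partial U}f$ (see \cite{BB11}).

For $d_p:=d(p,\cdot)$ we have $|\nabla d_p|=1$ a.e., and the Laplacian comparison theorem \cite{Gig15} gives
\begin{equation}\label{eq-comp}
\Lap d_p\ls\frac{N-1}{d_p}+\sqrt{N|K|}\ \text{ on }X\setminus\{p\},\qquad \Lap d_p^2\ls2N+2\sqrt{N|K|}\,d_p\ \text{ on }X.
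\end{equation}

We use two standard consequences of the doubling and Poincar\'e inequalities \cite{BM95,BB11}.

\begin{lemma}\label{lem-moser}
Let $X$ be $RCD(-1,N)$ with $\diam X\gs10$, let $x\in X$, and let $\frac34\ls r'<r\ls1$.

(1) For bounded $h$, the solution $\psi\in W^{1,2}_0(B_r(x))$ of $\Lap\psi=h$ is continuous in $B_r(x)$, and $|\psi|\ls C_N\big(\fint_{B_r(x)}|h|^Nd\meas\big)^{1/N}$.

(2) If $0\ls H\ls1$ and $\Lap H\ls\eta$ on $B_r(x)$, and $\operatorname{ess\,inf}_{B_{1/2}(x)}H\ls\eta$, then $\fint_{B_{r'}(x)}H\,d\meas\ls C\eta^p$, where $p=p(N)>0$ and $C=C(N,r-r')$.
\end{lemma}

Part (2) is the weak Harnack inequality, applied along chains of balls to the non-negative superharmonic function $H+\psi$, where $\psi$ is given by (1) with $h=-\eta$.

Given $x_0,y_0\in X$ at distance $R$, fix a geodesic between them, and let $p_a$ be its point at distance $a$ from $x_0$. From now on we write
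\begin{equation}\label{eq-notation}
B_r:=B_r(x_0),\qquad\rho:=d_{x_0},\qquad\rho_a:=d_{p_a},\qquad b:=d_{y_0}-R.
\end{equation}
The triangle inequality gives $|b|\ls\rho$ and $\rho_a\gs a+b$. We call $(X,x_0,y_0)$ an \emph{$\eta$-triple} if $X$ is $RCD(-\eta,N)$ and $R\gs1/\eta$. By \eqref{eq-comp}, for each fixed $T$ an $\eta$-triple satisfies
\begin{equation}\label{eq-triple}
\Lap b\ls o(1)\ \text{ on }B_T,\qquad\Lap d_p^2\ls2N+o(1)\ \text{ on }B_T(p).
\end{equation}
Here and below, $o(1)$ is a non-negative quantity that tends to $0$ with $\eta$, uniformly over all $\eta$-triples.

The next lemma is a form of the almost Pythagorean theorem of Cheeger--Colding \cite{CC96}.

\begin{lemma}\label{lem-pyth}
For each $\tau>0$ there is $S=S(N,\tau)\gs2$ with the following property. Suppose that a $(1/S)$-triple contains points $x,z$ with
\begin{equation}\label{eq-pair}
x\in B_1,\qquad d(x,z)=S,\qquad b(z)\gs b(x)+S-1/S.
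\end{equation}
Then
\begin{equation}\label{eq-pyth}
|\rho_a^2-\rho^2-2ab-a^2|\ls\tau\quad\text{on }B_1,\qquad\forall a\in[0,1].
\end{equation}
\end{lemma}

\begin{proof}
Suppose there are counterexamples with $S\to\infty$. Normalize the measures and pass to a subsequence. The spaces, pointed at $x_0$, converge to an $RCD(0,N)$ space $X_\infty$ (see \cite{GMS15}). The functions $b$ converge to a $1$-Lipschitz function $b_\infty$.

Along a geodesic from $x$ to $y_0$, the function $b$ decreases with unit speed. At time $t$ on a unit speed geodesic from $x$ to $z$, it lies between $b(x)+t-1/S$ and $b(x)+t$. In the limit these geodesics form a $1$-Lipschitz curve $c:\mathbb R\to X_\infty$ with $b_\infty(c(t))=t$, after a shift of the parameter. So $c$ is a line.

By Gigli's splitting theorem \cite{Gig13}, $X_\infty$ is isometric to a product $\mathbb R\times Z$, with $c(t)=(t,z_0)$. Letting $s\to\pm\infty$ in $|b_\infty(t,z)-s|\ls d((t,z),c(s))$, we get $b_\infty(t,z)=t$. Thus $x_0$ converges to a point $(0,z_1)$. A limit of points $p_a$ has $b_\infty=-a$ and lies at distance $a$ from $(0,z_1)$, so it is $(-a,z_1)$. Hence $\rho_a^2=\rho^2+2ab_\infty+a^2$ on $X_\infty$. This contradicts the failure of \eqref{eq-pyth} along the sequence.
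\end{proof}

\begin{lemma}\label{lem-A}
(1) $\A_\gamma$ is continuous and non-increasing, $\A_\gamma(r)\gs\gamma\log(1/r)$, and $\A_{\gamma'}\ls(\gamma'/\gamma)\A_\gamma$ for $\gamma'<\gamma$.

(2) As $r\to0$, we have $\A_\gamma(\lambda r)/\A_\gamma(r)\to1$ and $r^\lambda\A_\gamma(r)\to0$ for each $\lambda>0$.

(3) If $\gamma'<\gamma$, then $\exp\big(\gamma'\int_r^1\omega(t)\,dt/t\big)/\A_\gamma(r)\to0$ as $r\to0$.

(4) If $\gamma q<1$, with $q$ as in Corollary \ref{cor-main}, then $\limsup_{r\to0}\A_\gamma(r)/\log(1/r)\ls\gamma/(1-\gamma q)$.
\end{lemma}

\begin{proof}
Part (1) is clear. Part (2) follows from $-r\A_\gamma'/\A_\gamma=\gamma(\omega+1/\A_\gamma)\to0$. If $\int_0^1\omega\,dt/t<\infty$, then (3) follows from (1). Otherwise it follows from $\A_\gamma(r)\gs\gamma\log2\cdot\exp(\gamma\int_r^{1/2}\omega\,dt/t)$.

For (4), take $p\in(\gamma q,1)$ and then $s_0$ small. The exponential in the definition of $\A_\gamma$ is at most $(\log r/\log s)^p$ for $s\ls s_0$, and is $O(|\log r|^p)$ for $s\gs s_0$. Hence $\A_\gamma(r)\ls\frac\gamma{1-p}|\log r|+O(|\log r|^p)$.
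\end{proof}

\section{Harmonic maps into $CAT(0)$-spaces}

We refer to \cite{KS93,GT21} for the space $W^{1,2}(\Omega,Y)$ and the energy density $e_u$. We normalize $e_u$ so that $e_f=|\nabla f|^2$ for real functions $f$. Apart from Theorem \ref{thm-ZZ}(A), we need only the following known properties.

\begin{theorem}[\cite{Gig23,MS}]\label{thm-int}
A harmonic map $u:\Omega\to Y$ is locally Lipschitz, and for every $P\in Y$:

(1) $\Lip u(x)\ls Cr^{-1}\sup_{B_r(x)}d_Y(u,P)$ for $0<r\ls\delta(x)$, where $C=C(K,N,\diam\Omega)$;

(2) $\Lap d_Y(u,P)\gs0$ and $\Lap d_Y^2(u,P)\gs2(\Lip u)^2$;

(3) $(\Lip u)^2\in W^{1,2}_{\rm loc}(\Omega)$ and $\Lap(\Lip u)^2\gs2K(\Lip u)^2$.
\end{theorem}

For (1) and (2) see also \cite[Theorem 3.3]{ZZ24} and its proof. The second inequality in (2) is usually written $\Lap d_Y^2(u,P)\gs2e_u$. Our form follows because $\Lip u$ agrees a.e.\ with the minimal weak upper gradient of $u$ \cite{Gig23}, which is at most $e_u^{1/2}$.

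Suppose that $\Omega$ satisfies the uniform exterior $\omega$-condition. If $r<R_0$ and $\omega(r)\ls1/4$, then $B_{r/4}(p_{r/2})\subset B_r\setminus\Omega$, because $b<-r/4$ on this ball. By doubling, Theorem \ref{thm-ZZ}(A) applies. So for Lipschitz data, $u$ is continuous on $\overline\Omega$ and equals $w$ on $\partial\Omega$.

\section{Sharp boundary regularity}

\subsection{Boundary estimates for subharmonic functions}

We keep the notation \eqref{eq-notation}. We first show that a subharmonic function can almost touch $b$ from below only if the space almost contains a line. The proof uses an exponential perturbation as in Hopf's maximum principle.

\begin{lemma}\label{lem-contact}
Given $\beta>0$ and $S\gs2$, there is $\eta=\eta(N,\beta,S)>0$ such that the following holds in every $\eta$-triple. Let $\Omega$ be open, and let $v\in C(\overline\Omega\cap B_{S+1})$ be subharmonic in $\Omega\cap B_{S+1}$, with
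$$v\ls b+\eta\ \text{ in }\Omega\cap B_{S+1},\qquad v\ls\eta\ \text{ on }\partial\Omega\cap B_{S+1}.$$
If $v(x)\gs b(x)\gs\beta$ for some $x\in\Omega\cap B_1$, then there is a point $z$ satisfying \eqref{eq-pair}.
\end{lemma}

\begin{proof}
Put $\alpha:=\min\{\beta/2,1/(3S)\}$ and $s:=\alpha/S$. On $\{d_x\ls S\}\subset B_{S+1}$ define
$$g:=\sqrt{d_x^2+\alpha^2},\qquad h:=b-b(x)-(1-s)g+2\alpha.$$
Since $b-b(x)\ls d_x\ls g$, $|\nabla b|=1$ and $|\nabla g|\ls1$, we have
$$h(x)\gs\alpha,\qquad h\ls3\alpha,\qquad h\ls b,\qquad|\nabla h|\gs s\ \text{ a.e.}$$
If $h(z)\gs0$ for some $z$ with $d(x,z)=S$, then $b(z)\gs b(x)+S-3\alpha$, and we are done. Suppose there is no such $z$. Then the open set $D:=\Omega\cap B_S(x)\cap\{h>0\}$ contains $x$, and $\partial D\subset\{h=0\}\cup\partial\Omega$.

Define $\lambda$ and $\mu$ by $\lambda s^2=1+(N+1)/\alpha$ and $\mu\lambda e^{3\lambda\alpha}=1$, and let
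$$\Phi:=b-\mu(e^{\lambda h}-1).$$
On $\overline D$ we have $\mu\lambda\ls\mu\lambda e^{\lambda h}\ls1$, and hence $\Phi\gs b-h\gs0$. For small $\eta$, \eqref{eq-triple} gives $\Lap g\ls(N+1)/\alpha$. Therefore, on $D$,
$$\Lap\Phi=(1-\mu\lambda e^{\lambda h})\Lap b+\mu\lambda e^{\lambda h}\big((1-s)\Lap g-\lambda|\nabla h|^2\big)\ls o(1)-\mu\lambda\ls0.$$
Moreover $v\ls\Phi+\eta$ on $\partial D$, because $\Phi=b$ where $h=0$, and $\Phi\gs0$ on $\partial D\cap\partial\Omega$. The maximum principle yields $v(x)\ls b(x)-\mu\lambda\alpha+\eta$. This is a contradiction when $\eta<\mu\lambda\alpha$.
\end{proof}

Next we estimate the increase of the slope from one scale to the next. This is where $c_N$ enters.

\begin{lemma}\label{lem-step}
Given $\gamma>c_N$, there are $C_0\gs12$, $\theta\in(0,\frac12)$ and $\beta,\tau,\eta>0$, depending only on $N$ and $\gamma$, such that the following holds in every $\eta$-triple. Let $\Omega$ be open, put $U:=\Omega\cap B_1$, and assume $b\gs-\eta$ on $U$. Let $f\in C(\overline U)$ satisfy
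$$\Lap f\gs-1\ \text{ and }\ f\ls C_0\ \text{ in }U,\qquad f\ls\rho\ \text{ on }\partial\Omega\cap B_1.$$
Let $x\in\Omega\cap B_\theta$. If $b(x)\ls\beta$, or if \eqref{eq-pyth} holds, then
\begin{equation}\label{eq-step}
f(x)\ls\gamma\log(1/\theta)\,b(x)+C_0\theta/2.
\end{equation}
\end{lemma}

\begin{proof}
Fix a real number $n>N$ with $c_n<\gamma$. Put $C_1:=1+c_n/(n-2)$ and $C_0:=2(C_1+c_n+6)$. Choose $\theta$ so small that, with $\ell:=\log(1/\theta)$,
\begin{equation}\label{eq-theta}
2(C_0+c_n)\theta\ls1,\qquad c_n\ell+2(n+1)(C_0+c_n)\ls\gamma\ell.
\end{equation}
The numbers $\beta,\tau,\eta$ will be small in terms of $\theta$. In particular we require $\gamma\ell\eta\ls\theta$, $\eta\ls\theta/2$ and $\tau\ls\theta^2$. Let
$$Q:=\rho^2+(n+1)(2b-b^2)+\theta^2.$$
On $U$ we have $-\eta\ls b\ls1$, so \eqref{eq-triple} gives $\Lap Q\ls2N-2(n+1)+o(1)$. Thus for small $\eta$,
\begin{equation}\label{eq-Q}
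\Lap Q\ls-1\ \text{ and }\ Q\gs\rho^2\ \text{ on }U,\qquad Q\ls2\theta^2+2(n+1)b\ \text{ on }B_\theta.
\end{equation}

(i) \emph{Suppose that $b(x)\ls\beta$.} The function $\theta+(C_0+1/\theta)Q$ is at least $\rho+C_0\rho^2$ on $U$, so it dominates $f$ on $\partial U$. Its Laplacian is at most $-1$. By the maximum principle, for small $\beta$,
\begin{equation}\label{eq-low}
f(x)\ls\theta+(C_0+1/\theta)\big(2\theta^2+2(n+1)\beta\big)\ls5\theta.
\end{equation}
Since $\gamma\ell b(x)\gs-\theta$ and $C_0\gs12$, this implies \eqref{eq-step}.

(ii) \emph{Suppose that \eqref{eq-pyth} holds.} Define
$$W:=c_n\int_\theta^1\Psi_n(\rho_a/a)\,da.$$
For $a\in[\theta,1]$ we have $a/2\ls a+b\ls\rho_a\ls2$ on $U$. So \eqref{eq-comp} gives $\Lap\rho_a\ls(n-1)/\rho_a$ on $U$ for small $\eta$, and the chain rule gives $\Lap\Psi_n(\rho_a/a)\ls0$. These functions are uniformly Lipschitz on $U$. Hence $\Lap W\ls0$ on $U$.

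We shall use the bounds $\Psi_n(s)\ls1/(n-2)$ and $\Psi_n(s)\ls s-1\ls(s^2-1)/2$, valid for all $s>0$. By \eqref{eq-pyth},
$$\rho_a^2/a^2\gs1+\rho^2/a^2-(\tau+2\eta)/\theta^2\quad\text{on }U.$$
The function $s\mapsto\Psi_n(\sqrt s)$ is increasing and Lipschitz on $[\frac14,\infty)$. So for small $\tau$ and $\eta$, the identity \eqref{eq-identity} gives
$$W\gs c_n\int_\theta^1\Psi_n\Big(\sqrt{1+\rho^2/a^2}\Big)da-\theta\gs\rho-\frac{c_n\theta}{n-2}-\frac{c_n\rho^2}2-\theta\quad\text{on }U.$$
It follows that $W+C_1\theta+(C_0+c_n)Q\gs\rho+C_0\rho^2$ on $U$. As in (i), the maximum principle yields
$$f\ls W+C_1\theta+(C_0+c_n)Q\quad\text{on }U.$$
On $\Omega\cap B_\theta$, the other half of \eqref{eq-pyth} gives
$$W\ls c_n\int_\theta^1\frac{2ab+\rho^2+\tau}{2a^2}\,da\ls c_n\ell b+c_n\theta.$$
Combining these bounds with \eqref{eq-theta} and \eqref{eq-Q}, we obtain
$$f(x)\ls\big[c_n\ell+2(n+1)(C_0+c_n)\big]b(x)+(C_1+c_n+1)\theta.$$
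The bracket lies in $[0,\gamma\ell]$ and $b(x)\gs-\eta$. So the first term is at most $\gamma\ell b(x)+\theta$, and \eqref{eq-step} follows.
\end{proof}

We can now prove the main estimate of this subsection.

\begin{theorem}\label{thm-sub}
Let $\Omega$ satisfy the exterior $\omega$-condition at $x_0$, with the point $y_0$. Let $v\in C(\overline\Omega\cap B_{R_0})$ be subharmonic in $\Omega\cap B_{R_0}$. Assume that $v\ls M$ for some $M>0$, and that $v\ls\rho$ on $\partial\Omega\cap B_{R_0}$. For $\gamma>c_N$ and $\epsilon>0$ there is $\bar r=\bar r(\gamma,\epsilon,K,N,\omega,R_0,M)>0$ such that
$$v\ls\A_\gamma(r)\,(b^++\epsilon r)\quad\text{on }\overline\Omega\cap B_r,\qquad\forall r<\bar r.$$
In particular, $\limsup_{x\to x_0}v(x)/\big(\rho(x)\A_\gamma(\rho(x))\big)\ls1$.
\end{theorem}

\begin{proof}
\emph{Step 1: the constants.} Fix $\gamma'\in(c_N,\gamma)$. Take $C_0,\theta,\beta,\tau$ from Lemma \ref{lem-step} for $\gamma'$, and then $S$ from Lemma \ref{lem-pyth}. Take $\eta\ls1/S$ admissible in Lemmas \ref{lem-contact} and \ref{lem-step}. Put $\ell:=\log(1/\theta)$, and fix an integer $m$ with $\theta^{-m}\gs S+1$. Choose $\sigma>0$ with
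\begin{equation}\label{eq-sigma}
2C_0\theta^{-m}\sigma\ls\eta,\qquad e^{2\gamma'\ell\sigma}\gamma'<\gamma.
\end{equation}
By \eqref{eq-comp}, $\Lap b\ls\Lambda=\Lambda(K,N,R_0)$ on $B_{R_0/2}$. Choose $r_0\ls\min\{\theta,\eta\}R_0$ with $|K|r_0^2\ls\eta$, $\omega(r_0)\ls\sigma$ and $\Lambda r_0\ls\sigma$. Define
$$r_k:=\theta^kr_0,\qquad\sigma_0:=\sigma,\qquad\sigma_{k+1}:=\tfrac12\big(\sigma_k+\omega(r_{k+1})\big).$$
By induction, $\sigma_k\gs\max\{\omega(r_k),\Lambda r_k\}$ and $\sigma_k/2\ls\sigma_{k+1}\ls\sigma_k$. Also $\sigma_k\to0$. Finally, choose $A_0\gs1/\sigma$ with $\sigma_mr_mA_0\gs M$, and set
$$E_k:=1+\sigma_kA_k,\qquad A_{k+1}:=A_k+\gamma'\ell E_k.$$
Then $E_{k+1}\gs E_k/2$, $E_k\ls2\sigma A_k$, and $E_k/A_k\to0$.

\emph{Step 2: the induction.} We claim that for all $k\gs0$,
\begin{equation}\label{eq-ind}
v\ls A_kb+C_0E_kr_k\quad\text{on }\Omega\cap B_{r_k}.
\end{equation}
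By \eqref{eq-omega}, $b\gs-\sigma_k\rho$ on $\overline\Omega\cap B_{r_k}$. So the right side of \eqref{eq-ind} is at least $(C_0-1)E_kr_k$. For $k\ls m$ this is at least $M$, and \eqref{eq-ind} holds.

Let $k\gs m$, and assume \eqref{eq-ind} for all indices up to $k$. Divide the distance and the function $v$ by $r_k$, keeping the same notation. We obtain an $\eta$-triple with $b\gs-\eta$ on $\Omega\cap B_1$. The function $f:=(v-A_kb)/E_k$ satisfies
$$\Lap f\gs-\frac{A_k\Lambda r_k}{E_k}\gs-1\ \text{ and }\ f\ls C_0\ \text{ in }\Omega\cap B_1,$$
and $f\ls(\rho+A_k\sigma_k\rho)/E_k=\rho$ on $\partial\Omega\cap B_1$.

Suppose that \eqref{eq-ind} fails for $k+1$. Then $v(x)>A_{k+1}b(x)+C_0E_{k+1}\theta$ at some $x\in\Omega\cap B_\theta$, and so
$$f(x)>\gamma'\ell b(x)+C_0\theta/2.$$
By Lemma \ref{lem-step}, $b(x)>\beta$ and \eqref{eq-pyth} is false.

Now consider $\tilde v:=v/A_{k-m}$. By \eqref{eq-ind} for the index $k-m$ and by \eqref{eq-sigma},
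$$\tilde v\ls b+2\sigma C_0\theta^{-m}\ls b+\eta\quad\text{in }\Omega\cap B_{S+1}.$$
On $\partial\Omega\cap B_{S+1}$ we have $\tilde v\ls\sigma(S+1)\ls\eta$. Also $\tilde v(x)\gs b(x)$, since $A_{k+1}\gs A_{k-m}$ and $b(x)>0$. So Lemma \ref{lem-contact} gives a point $z$ satisfying \eqref{eq-pair}, and Lemma \ref{lem-pyth} shows that \eqref{eq-pyth} is true. This contradiction proves \eqref{eq-ind}.

\emph{Step 3: the growth of $A_k$.} Since $A_{k+1}\ls e^{\gamma'\ell\sigma_k}A_k+\gamma'\ell$, we have
$$A_k\ls A_0\exp\Big(\gamma'\ell\sum_{i=0}^{k-1}\sigma_i\Big)+\gamma'\ell\sum_{j=0}^{k-1}\exp\Big(\gamma'\ell\sum_{i=j+1}^{k-1}\sigma_i\Big).$$
For $i\gs1$ we have $\sigma_i=\omega(r_i)+\sigma_{i-1}-\sigma_i$ and $\ell\omega(r_i)\ls\int_{r_i}^{r_{i-1}}\omega\,dt/t$. Let $r\in(r_{k+1},r_k]$ and $0\ls j<k$. Then
$$\ell\sum_{i=j+1}^{k-1}\sigma_i\ls\ell\sigma+\int_r^s\frac{\omega(t)}t\,dt\qquad\forall s\in[r_j,r_j/\theta].$$
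The intervals $[r_j,r_j/\theta]$ lie in $[r,1]$, do not overlap, and each has measure $\ell$ for $ds/s$. Therefore
$$A_k\ls e^{2\gamma'\ell\sigma}\Big[A_0\exp\Big(\gamma'\int_r^1\frac{\omega(t)}t\,dt\Big)+\A_{\gamma'}(r)\Big].$$
By \eqref{eq-sigma} and Lemma \ref{lem-A}(1),(3), $A_k\ls\A_\gamma(r)$ for small $r$. Since $E_k/A_k\to0$, we also have $C_0E_kr_k\ls\epsilon A_kr$ for small $r$. The first assertion now follows from \eqref{eq-ind}. For the second, use $b^+\ls\rho$ and let $r\downarrow\rho(x)$.
\end{proof}

\begin{corollary}\label{cor-noline}
In Theorem \ref{thm-sub}, suppose that no tangent cone of $X$ at $x_0$ contains a line. Then $v\ls C\rho$ near $x_0$ for some constant $C$.
\end{corollary}

\begin{proof}
There is $S\gs2$ such that, for all small $r$, the space $(X,d/r)$ contains no pair satisfying \eqref{eq-pair}. Otherwise the proof of Lemma \ref{lem-pyth} would produce a line in a tangent cone. Repeat Steps 1 and 2 with this $S$, with small $r_0$, and with $A_k:=A_0$ for all $k$. A failure of \eqref{eq-ind} at $x$ gives $f(x)>6\theta$, so $b(x)>\beta$ by \eqref{eq-low}. Then Lemma \ref{lem-contact} produces an excluded pair. Thus \eqref{eq-ind} holds with bounded $A_k$ and $E_k$.
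\end{proof}

\begin{exam}\label{exam-q}
Let $0<q<1/c_N$ and $\omega(r)=q/\log(e/r)$. In the space $X_N$ of Example \ref{exam-half}, let $\Omega$ be the part of $\{t>-z\omega(z)\}$ in a small ball about the origin. It satisfies \eqref{eq-omega} at the origin with $y_0=(-R_0,0)$, for any $R_0\ls1$. Let $u$ be the harmonic function with data $\rho$, which is continuous on $\overline\Omega$ by Theorem \ref{thm-ZZ}(A). We claim that
$$\lim_{t\to0^+}\frac{u(t,0)}{t\log(1/t)}=\frac{c_N}{1-c_Nq}.$$

The upper bound follows from Theorem \ref{thm-sub} and Lemma \ref{lem-A}(4). By \eqref{eq-F}, $F/\rho\to1-c_Nq$ as $\rho\to0$ along $\partial\Omega$. So if $0<\lambda<1/(1-c_Nq)$, then $\lambda F-u\ls0$ on $\partial\Omega$ near the origin. Theorem \ref{thm-sub} then applies to every positive multiple of $\lambda F-u$. Hence $(\lambda F-u)^+/(\rho\log(1/\rho))\to0$, and the lower bound follows from \eqref{eq-F}.

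For integer $N$, rotate $\Omega$ about the $t$-axis. We obtain the intersection of a ball of $\mathbb R^N$ with a $C^1$ domain whose normal has modulus of continuity $C\omega$, where $C$ is absolute. This domain satisfies the uniform exterior $C\omega$-condition. The coefficient of the logarithm exceeds $c_N$ for every $q>0$.
\end{exam}

\subsection{Boundary estimates for harmonic maps}

The next lemma passes from the growth estimate to the gradient without loss in the constant. It will be applied to multiples of $d_Y^2(u,P)$ and $(\Lip u)^2$.

\begin{lemma}\label{lem-grad}
Given $\epsilon\in(0,1)$, there are $\zeta,\eta\in(0,\frac1{10})$, depending only on $N$ and $\epsilon$, such that the following holds in every $\eta$-triple. Let $d(x,x_0)=1$, and let $V,G\in W^{1,2}_{\rm loc}(B_{1-\zeta}(x))$ with $V$ continuous. Suppose that on $B_{1-\zeta}(x)$,
$$0\ls V\ls(1-\epsilon)(b^+)^2+\eta,\qquad\Lap V\gs2G,\qquad0\ls G\ls1,\qquad\Lap G\gs-\eta.$$
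Then $G\ls1-\eta$ a.e.\ on $B_{1/2}(x)$.
\end{lemma}

\begin{proof}
Put $\kappa:=\epsilon/(2N)$ and $\zeta:=\kappa/30$, and suppose that the conclusion fails. By Lemma \ref{lem-moser}(2), $\fint_{B_{1-2\zeta}(x)}(1-G)\,d\meas\ls o(1)$. Let $\psi\in W^{1,2}_0(B_{1-2\zeta}(x))$ solve $\Lap\psi=2(1-G)$. Since $0\ls1-G\ls1$, Lemma \ref{lem-moser}(1) gives $|\psi|\ls o(1)$. Consider
$$Z:=V+\psi-(1-\epsilon)(b^+)^2+\kappa(1-d_x^2).$$
By \eqref{eq-triple} and the chain rule, $\Lap(b^+)^2\ls2+o(1)$. Hence for small $\eta$,
$$\Lap Z\gs2-2(1-\epsilon)-2N\kappa-o(1)=\epsilon-o(1)\gs0.$$
On $\partial B_{1-3\zeta}(x)$ we have $Z\ls6\kappa\zeta+o(1)=\kappa^2/5+o(1)$. By the maximum principle, the same bound holds in $B_{1-3\zeta}(x)$.

Let $z$ be the point at distance $t:=\kappa/2$ from $x_0$ on a geodesic from $x_0$ to $x$. Then $z\in B_{1-3\zeta}(x)$, $b^+(z)\ls t$ and $1-d_x^2(z)\gs t$. So
$$Z(z)\gs-t^2+\kappa t-o(1)=\kappa^2/4-o(1).$$
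This is a contradiction for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
If $L=0$, then $u$ is constant. Otherwise we rescale $Y$ so that $L=1$. Below, ``small'' means small in terms of $\gamma,K,N,\omega,R_0$ and $\diam\Omega$.

For $x_0\in\partial\Omega$, the function $v_{x_0}:=d_Y(u,w(x_0))$ is continuous on $\overline\Omega$, subharmonic in $\Omega$, and at most $\rho$ on $\partial\Omega$. Thus $v_{x_0}\ls\diam\Omega$, and Theorem \ref{thm-sub} applies to it uniformly in $x_0$.

We first prove (B). Fix $c_N<\gamma_1<\gamma_2<\gamma$, and take $\zeta,\eta$ from Lemma \ref{lem-grad} for $\epsilon:=1-(\gamma_1/\gamma_2)^2$. Choose $s_0\ls\eta R_0$ with $2|K|s_0^2\ls\eta$. By Theorem \ref{thm-sub} and Lemma \ref{lem-A}(2), we can take $s_0$ so small that for all $s\ls s_0$ and $x_0\in\partial\Omega$,
\begin{gather}
v_{x_0}\ls\A_{\gamma_1}(2s)\,(b^++\eta s/5)\quad\text{on }\Omega\cap B_{2s}(x_0),\label{eq-growth}\\
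\A_{\gamma_2}(\zeta s)\ls(1+\eta/4)\,\A_{\gamma_2}(2s).\label{eq-slow}
\end{gather}
By Theorem \ref{thm-int}(1), there is $H>0$, depending only on the data, such that $\Lip u\ls H/2$ on $\{\delta\gs s_0\}$. Put $\Theta:=\A_{\gamma_2}+H$. Then \eqref{eq-slow} also holds for $\Theta$. We claim that
\begin{equation}\label{eq-global}
\Lip u\ls\Theta(\delta)\quad\text{on }\Omega.
\end{equation}

Let $J$ be the essential supremum of $\Lip u/\Theta(\delta)$ over $\Omega$. It is finite by \eqref{eq-growth} and Theorem \ref{thm-int}(1). Suppose that $J>1$. There is $x\in\Omega$ such that $\Lip u>(1-\eta/4)J\Theta(\delta)$ on a set of positive measure in every neighborhood of $x$. The choice of $H$ forces $s:=\delta(x)\ls s_0$. Take $x_0\in\partial\Omega$ with $d(x,x_0)=s$, and note that $B_s(x)\subset\Omega\cap B_{2s}(x_0)$. Set
$$M:=J\Theta(\zeta s),\qquad G:=(\Lip u)^2/M^2,\qquad V:=v_{x_0}^2/(Ms)^2.$$
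On $B_{(1-\zeta)s}(x)$ we have $\zeta s\ls\delta\ls2s$. So $G\ls1$ a.e.\ on this ball. By \eqref{eq-slow},
$$G>\Big(\frac{1-\eta/4}{1+\eta/4}\Big)^2\gs1-\eta$$
on a subset of $B_{s/2}(x)$ of positive measure.

Now divide the distance by $s$, leaving the functions $V$ and $G$ unchanged. We obtain an $\eta$-triple. Theorem \ref{thm-int}(2),(3) gives $\Lap V\gs2G$ and $\Lap G\gs2Ks^2G\gs-\eta$ on $B_{1-\zeta}(x)$. By Lemma \ref{lem-A}(1), $\A_{\gamma_1}(2s)\ls(\gamma_1/\gamma_2)M$. Since $b^+\ls2$ on this ball, \eqref{eq-growth} gives
$$V\ls(1-\epsilon)(b^++\eta/5)^2\ls(1-\epsilon)(b^+)^2+\eta.$$
This contradicts Lemma \ref{lem-grad}. Hence \eqref{eq-global} holds almost everywhere.

Since $\Theta(\delta)$ is continuous, \eqref{eq-global} holds at every $x\in\Omega$, by the local Sobolev-to-Lipschitz property applied to $d_Y(u(\cdot),u(x))$. Finally, $\Theta(r)\ls\A_\gamma(r)$ for small $r$ by Lemma \ref{lem-A}(1). This proves (B).

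To prove (A), fix $\epsilon'\in(0,1)$ with $(1+6\epsilon')\gamma_2\ls\gamma$. Let $r=d(x,y)$ be small, and join $x$ to $y$ by a geodesic of $X$. There are two cases.

(i) The geodesic stays at distance at least $\epsilon'r$ from $\partial\Omega$. Then it lies in $\Omega$, and \eqref{eq-global} and Lemma \ref{lem-A}(1),(2) give
$$d_Y\big(u(x),u(y)\big)\ls r\,\Theta(\epsilon'r)\ls r\A_\gamma(r).$$

(ii) Some $x_0\in\partial\Omega$ lies within $\epsilon'r$ of the geodesic. Then $x,y\in B_{2r}(x_0)$ and $\rho(x)+\rho(y)\ls(1+2\epsilon')r$. Since $b^+\ls\rho$, Theorem \ref{thm-sub} gives
$$d_Y\big(u(x),u(y)\big)\ls v_{x_0}(x)+v_{x_0}(y)\ls(1+6\epsilon')\,r\A_{\gamma_2}(2r)\ls r\A_\gamma(r).$$
This proves (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sphere} and Corollary \ref{cor-main}]
An exterior ball can be shrunk by moving its center along a geodesic towards $x_0$, so we may assume $R_0\ls1$. Theorem \ref{thm-sphere} is then the case $\omega=0$ of Theorem \ref{thm-main}, together with Example \ref{exam-half}. Corollary \ref{cor-main} follows from Theorem \ref{thm-main}, the boundedness of $u$, and Lemma \ref{lem-A}(2),(4), with $\gamma$ close to $c_N$.
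\end{proof}

\begin{thebibliography}{99}

\bibitem{BM95} M. Biroli and U. Mosco, \emph{A Saint-Venant type principle for Dirichlet forms on discontinuous media}, Ann. Mat. Pura Appl. 169 (1995).

\bibitem{BB11} A. Bj\"orn and J. Bj\"orn, \emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17, 2011.

\bibitem{CC96} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{Gig13} N. Gigli, \emph{The splitting theorem in non-smooth context}, arXiv:1302.5555.

\bibitem{Gig15} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015).

\bibitem{Gig23} N. Gigli, \emph{On the regularity of harmonic maps from $RCD(K,N)$ to $CAT(0)$ spaces and related results}, Ars Inven. Anal. (2023), Paper No. 5.

\bibitem{GMS15} N. Gigli, A. Mondino and G. Savar\'e, \emph{Convergence of pointed non-compact metric measure spaces and stability of Ricci curvature bounds and heat flows}, Proc. Lond. Math. Soc. 111 (2015).

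\bibitem{GT21} N. Gigli and A. Tyulenev, \emph{Korevaar--Schoen's energy on strongly rectifiable spaces}, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{GS92} M. Gromov and R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).

\bibitem{HS99} G. Hile and A. Stanoyevitch, \emph{Gradient bounds for harmonic functions Lipschitz on the boundary}, Appl. Anal. 73 (1999).

\bibitem{Jost94} J. Jost, \emph{Equilibrium maps between metric spaces}, Calc. Var. Partial Differential Equations 2 (1994).

\bibitem{KS93} N. Korevaar and R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).

\bibitem{KM05} V. Kozlov and V. Maz'ya, \emph{Asymptotic formula for solutions to elliptic equations near the Lipschitz boundary}, Ann. Mat. Pura Appl. 184 (2005).

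\bibitem{LZZ26} Z.-Y. Liu, H.-C. Zhang and X.-P. Zhu, \emph{Boundary regularity of harmonic map heat flows from RCD spaces into $CAT(0)$ spaces}, arXiv:2609.13652.

\bibitem{MS} A. Mondino and D. Semola, \emph{Lipschitz continuity and Bochner--Eells--Sampson inequality for harmonic maps from $RCD(K,N)$ spaces to $CAT(0)$ spaces}, arXiv:2202.01590.

\bibitem{Ser94} T. Serbinowski, \emph{Boundary regularity of harmonic maps to nonpositively curved metric spaces}, Comm. Anal. Geom. 2 (1994).

\bibitem{TL24} C. Torres-Latorre, \emph{Boundary estimates for non-divergence equations in $C^1$ domains}, arXiv:2410.15782.

\bibitem{War42} S. E. Warschawski, \emph{On conformal mapping of infinite strips}, Trans. Amer. Math. Soc. 51 (1942).

\bibitem{ZZ24} H.-C. Zhang and X.-P. Zhu, \emph{Boundary regularity of harmonic maps from $RCD(K,N)$-space to $CAT(0)$-space}, arXiv:2402.19179.

\bibitem{ZZ25} H.-C. Zhang and X.-P. Zhu, \emph{Optimal boundary regularity of harmonic maps from $RCD(K,N)$-spaces to $CAT(0)$-spaces}, arXiv:2505.02442.

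\end{thebibliography}

\end{document}
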